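\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\toD}{\stackrel{D}{\to}}

\title{A critical branching process with immigration in random environment:
necessary and sufficient conditions for the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching process with immigration in an i.i.d.\ random environment,
divided by its conditional mean given the environment. Afanasyev proved that its
finite-dimensional distributions converge if the associated random walk is
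attracted to a stable law of index $\alpha$ and the mean number of immigrants
has a logarithmic moment of order greater than $\alpha$. We find the asymptotic
form of these distributions for every oscillating walk, uniformly in the
observation times, under one integral condition. Among conditions on the
offspring and immigration means, this condition is necessary and sufficient for
one-dimensional convergence. Together with Spitzer's condition with
$\rho\in[0,1]$, it is necessary and sufficient for finite-dimensional
convergence. We also prove convergence of trajectories in $L^p$ and give a
condition of Kesten--Stigum type for the limit to have mean one.
\end{abstract}

\section{Introduction and statement of main results}

Let $\env=(Q_1,Q_2,\dots)$ be a sequence of independent identically distributed
pairs $Q_n=(F_n,G_n)$ of probability laws on $\{0,1,\dots\}$. We call $\env$ the
\emph{random environment}, and write $\PP_\env$, $\EE_\env$ for conditional
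probability and expectation given $\env$. Under $\PP_\env$ the \emph{branching
process with immigration in random environment} (BPIRE) starts from $Z_0=0$ and
develops as follows. Generation $n-1$ receives $\eta_{n-1}$ immigrants, where
$\eta_{n-1}$ has law $G_n$. Each of its $Z_{n-1}+\eta_{n-1}$ particles then has
a number of children with law $F_n$, and $Z_n$ is the total number of these
children. All the choices are independent. For $i<n$ let $Z_{i,n}$ count the
particles of generation $n$ that descend from the $\eta_i$ immigrants of
generation $i$. Thus $Z_n=\sum_{i=0}^{n-1}Z_{i,n}$.

Let $e^{X_n}$ and $\mu_n$ be the means of $F_n$ and $G_n$. Both are assumed to
lie in $(0,\infty)$ a.s., and they may depend on each other in any way. The
\emph{associated random walk} is $S_0=0$, $S_n=X_1+\dots+X_n$. Put
\[
b_n=\sum_{i=0}^{n-1}\mu_{i+1}e^{-S_i},\qquad
V_n=\frac{Z_n}{\EE_\env Z_n}=\frac{e^{-S_n}Z_n}{b_n}\quad(V_0=0),\qquad
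Y_n(t)=V_{\lfloor nt\rfloor},\quad t\ge0 .
\]
The following hypothesis says only that the process is critical. It is in force
throughout the paper.

\begin{hypothesis}
The walk oscillates: $\limsup S_n=+\infty$ and $\liminf S_n=-\infty$ a.s.
\end{hypothesis}

Set
\[
L_n=\min_{0\le i\le n}S_i,\qquad M_n=\max_{1\le i\le n}S_i\quad(M_0=-\infty),
\qquad \tau_n=\min\{i\ge0:S_i=L_n\},
\]
and, for real $x$,
\[
u(x)=\sum_{n\ge0}\PP(L_n\ge0,\ S_n\le x),\qquad
v(x)=\sum_{n\ge0}\PP(M_n<0,\ -S_n\le x).
\]
By duality, $u$ and $v$ are the renewal functions of the weak ascending and the
strict descending ladder heights. Both vanish on $(-\infty,0)$. Our main
assumption is the following.

\begin{hypothesis}
$\EE\,[\,u(\ln\mu_1)\,v(\ln\mu_1+X_1)\,]<\infty$.
\end{hypothesis}

To describe the limit we build a two-sided environment. List in their original
order those $Q_k$ for which $S_k\ge0$, and call them $Q_1^+,Q_2^+,\dots$. List
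in the same way those for which $S_k<0$, and call them $Q_1^-,Q_2^-,\dots$. Both
lists are infinite by Hypothesis A. Put
\[
Q_j^*=Q_j^+,\qquad Q^*_{1-j}=Q_j^-,\qquad j\ge1 .
\]
Characteristics of $Q_i^*$ carry a star, and $(S_i^*)_{i\in\ZZ}$ is defined by
$S_0^*=0$, $S_i^*-S_{i-1}^*=X_i^*$. Given $\env$, consider a branching process
with immigration in the environment $(Q_i^*)_{i\in\ZZ}$. Let $Z^*_{i,l}$, $l>i$,
count the descendants in generation $l$ of the immigrants of generation $i$. By
martingale convergence the limits
\[
\zeta_i^*=\lim_{l\to\infty}e^{-(S_l^*-S_i^*)}Z^*_{i,l}
\]
exist a.s. Define
\[
\Sigma_1=\sum_{i\in\ZZ}\mu^*_{i+1}e^{-S_i^*},\qquad
\Sigma_2=\sum_{i\in\ZZ}\zeta_i^*e^{-S_i^*},\qquad
\gamma=\frac{\Sigma_2}{\Sigma_1}.
\]
We show in Lemmas \ref{l:test} and \ref{l:local} that $\Sigma_1<\infty$ a.s.\ if
and only if Hypothesis B holds, and that $\Sigma_2<\infty$ a.s.\ in that case.
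Let $\gamma_0,\gamma_1,\dots$ be independent copies of $\gamma$, independent of
$\env$.

\begin{theorem}\label{t:main}
Under Hypotheses A and B, $V_n\toD\gamma$. Moreover, for every $m\ge1$ and every
bounded continuous function $\varphi$ on $\mathbf{R}^m$,
\begin{equation}\label{e:main}
\lim_{n\to\infty}\ \sup_{n\le n_1\le\dots\le n_m}
\Bigl|\EE\varphi(V_{n_1},\dots,V_{n_m})
-\EE\varphi(\gamma_{\tau_{n_1}},\dots,\gamma_{\tau_{n_m}})\Bigr|=0 .
\end{equation}
\end{theorem}

No regularity of the law of $X_1$ is assumed here, and the times $n_j$ may be of
different orders of magnitude. For a limit on the linear time scale we need
Spitzer's condition, with its two boundary values allowed.

\begin{hypothesis}
$n^{-1}\sum_{k=1}^n\PP(S_k>0)\to\rho$ for some $\rho\in[0,1]$.
\end{hypothesis}

The limit process $Y$ is defined as follows. If $0<\rho<1$, let $\mathcal R$ be
the closed range of a stable subordinator of index $1-\rho$. If $\rho=1$, let
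$\mathcal R=\{0\}$. In both cases $Y=0$ on $\mathcal R$, and $Y$ is constant on
each component interval of $[0,\infty)\setminus\mathcal R$. Given $\mathcal R$,
these constants are independent copies of $\gamma$. If $\rho=0$, then $Y(0)=0$
and the $Y(t)$, $t>0$, are independent copies of $\gamma$. We write
$\Rightarrow$ for convergence of finite-dimensional distributions. For
$0<p\le1$ the space $L^p[0,t_0]$ carries the metric
$\int_0^{t_0}|x(t)-y(t)|^p\,dt$.

\begin{theorem}\label{t:flt}
Under Hypotheses A, B and C, $Y_n\Rightarrow Y$. If $\rho>0$, then $Y_n$ also
converges to $Y$ in distribution in $L^p[0,t_0]$ for all $t_0>0$ and
$p\in(0,1)$. The value $p=1$ is allowed if $\EE\gamma=1$.
\end{theorem}

Hypotheses A, B and C involve only the law of $(X_1,\mu_1)$. In the critical
case no weaker assumptions on this law are sufficient.

\begin{theorem}\label{t:sharp}
Fix a law of $(X_1,\mu_1)$ satisfying Hypothesis A, and consider all random
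environments in which $(X_1,\mu_1)$ has this law.
\begin{itemize}
\item[(i)] $V_n$ converges in distribution for each of these environments if and
only if Hypothesis B holds.
\item[(ii)] The finite-dimensional distributions of $Y_n$ converge for each of
these environments if and only if Hypotheses B and C hold.
\item[(iii)] Suppose that Hypothesis B holds. If the two-dimensional
distributions of $Y_n$ converge for even one of these environments with
$\PP(\gamma>0)>0$, then Hypothesis C holds.
\end{itemize}
\end{theorem}

The last theorem shows that the limit is not trivial under a mild assumption on
the offspring laws, and describes what happens when Hypothesis B fails. Let
$\widehat F_n(r)=re^{-X_n}F_n(\{r\})$, $r\ge1$, be the size-biased offspring
law.

\begin{hypothesis}
$\EE\sum_{r\ge1}\widehat F_1(r)\,u(\ln r-X_1)\,v(\ln r)<\infty$.
\end{hypothesis}

\begin{theorem}\label{t:ks}
Suppose that Hypotheses A and D hold.
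\begin{itemize}
\item[(i)] If Hypothesis B holds, then $\EE\gamma=1$ and $\gamma$ is not a.s.\
constant.
\item[(ii)] If Hypothesis B fails, then
\begin{equation}\label{e:lln}
\EE\,\Bigl|V_n-\frac1{b_n}\sum_{i=0}^{n-1}\eta_ie^{-S_i}\Bigr|\to0 .
\end{equation}
If, in addition, $G_1$ is a.s.\ a Poisson law, then $\EE|V_n-1|\to0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:examples}
Relations \eqref{e:sub} and \eqref{e:harm} below make Hypothesis B easy to
check.

(a) If $\mu_1$ is bounded, then B holds for every oscillating walk.

(b) If $\mu_1$ and $X_1$ are independent, then B reads
$\EE[u(\ln\mu_1)v(\ln\mu_1)]<\infty$. This follows from
$\EE(\ln^+\mu_1)^2<\infty$, whatever the oscillating walk.

(c) Let $\EE X_1=0$ and $0<\EE X_1^2<\infty$, with arbitrary dependence between
$X_1$ and $\mu_1$. The ladder heights then have finite means, so $u(x)$ and
$v(x)$ are of exact order $1+x$ for $x\ge0$. Considering separately the event
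$\{\ln\mu_1\ge2|X_1|\}$ and its complement, we see that B is \emph{equivalent}
to $\EE(\ln^+\mu_1)^2<\infty$. In the same way D is equivalent to
$\EE\sum_r\widehat F_1(r)\ln^2r<\infty$.
\end{remark}

The closest earlier result is Theorem 1 of Afanasyev \cite{Af}, a
linear-fractional case of which appeared in \cite{Af12}. It gives
$Y_n\Rightarrow Y$ under two assumptions: $X_1$ is attracted without centering
to a stable law of index $\alpha$ that is not one-sided, and
$\EE(\ln^+\mu_1)^{\alpha+\varepsilon}<\infty$ for some $\varepsilon>0$. The
first assumption implies A and C with $0<\rho<1$. It also implies that $u$ and
$v$ vary regularly with indices $\alpha\rho$ and $\alpha(1-\rho)$ (see
\cite{VW}), and that $\EE|X_1|^\beta<\infty$ for $0<\beta<\alpha$. Hence B
follows from the second assumption by \eqref{e:sub} and H\"older's inequality.
The limit in \cite{Af} takes a new independent value whenever a stable process
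lowers its infimum. The closure of the set of such times has the law of
$\mathcal R$ (see \cite[Chapter VIII]{BeBook}), and Lemma \ref{l:law} shows that
our $\gamma$ has the law found in \cite{Af}. So Theorem \ref{t:flt} contains the
theorem of \cite{Af}. It also covers, for example, symmetric walks with
arbitrary tails, and in the finite variance case it replaces the exponent
$2+\varepsilon$ by the optimal exponent $2$.

Critical processes without immigration were treated under Spitzer's condition
with $0<\rho<1$ in \cite{AGKV}. Dong, Smadi and Vatutin \cite{DSV} found the
asymptotics of the survival probability for a class of oscillating walks with
$\rho=0$ or $\rho=1$; in particular, both boundary cases occur. Other work on
critical BPIRE includes \cite{SV1,SV2}, on the survival of a single family, and
\cite{IJ}, with an application to random graphs. Integral tests for centered
walks and L\'evy processes of finite variance conditioned to stay positive are
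given in \cite{Chen,MS}. Lemma \ref{l:test} is a two-sided test of this kind for
an arbitrary oscillating walk with dependent marks.

The variable $\gamma$, and the idea of keeping only the immigrants who arrive
near time $\tau_n$, are due to Afanasyev \cite{Af}. The sorting of increments by
the sign of the walk is due to Feller \cite[XII.8]{Fe} and Bertoin \cite{Be93}.
Pitman and Tang \cite{PT} used it, as we do, to couple all time horizons at
once. Our main additions are the exact formula of Lemma \ref{l:occ}, which leads
to Hypothesis B, and the asymptotic independence proved in Lemmas \ref{l:mix}
and \ref{l:multi}, which takes the place of the invariance principle.

\section{Auxiliary statements}

We begin with some standard facts. Write $X=X_1$ and $u_-(x)=u(x-)$, so that
$u_-(x)=0$ for $x\le0$. As renewal functions, $u$ and $v$ are finite, are at
least $1$ on $[0,\infty)$, and satisfy
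\begin{equation}\label{e:sub}
u(x+t)\le u(x)+u(t),\qquad v(x+t)\le v(x)+v(t),\qquad x\in\mathbf R,\ t\ge0 .
\end{equation}
In particular they grow at most linearly. Next,
\begin{equation}\label{e:harm}
\begin{gathered}
\EE v(x+X)=v(x),\qquad \EE u(x-X)=u(x)\qquad(x\ge0),\\
\EE u_-(x-X)=u_-(x)\quad(x>0),\qquad \EE u_-(-X)=1 .
\end{gathered}
\end{equation}
Indeed, $\EE v(x+X)=\sum_{n\ge0}\PP(M_n<0,\,-S_{n+1}\le x)$. The part of this
sum with $S_{n+1}\ge0$ equals $1$ by Hypothesis A, and the rest equals $v(x)-1$.
The other three identities follow in the same way, by separating the part with
$S_{n+1}<0$.

Splitting the walk at its first minimum and reversing the initial piece gives,
for $x\ge0$ and measurable $\psi\ge0$,
\begin{align}
\PP(L_n\ge-x)&=\sum_{j=0}^n\PP(M_j<0,\,-S_j\le x)\,\PP(L_{n-j}\ge0),
\label{e:split1}\\
\sum_{n\ge0}\EE[\psi(S_n);L_n\ge-x]&=\int_{[0,x]}v(dz)\int\psi(y-z)\,u(dy).
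\label{e:green1}
\end{align}
Splitting at the last maximum of $S_0,\dots,S_n$ gives, for $x>0$,
\begin{align}
\PP(M_n<x)&=\sum_{j=0}^n\PP(L_j\ge0,\,S_j<x)\,\PP(M_{n-j}<0),\label{e:split2}\\
\sum_{n\ge0}\EE[\psi(S_n);M_n<x]&=\int_{[0,x)}u(dy)\int\psi(y-z)\,v(dz).
\label{e:green2}
\end{align}
Finally, since $X$ is not degenerate (see \cite[Chapter III]{Pe}),
\begin{equation}\label{e:conc}
\lim_{n\to\infty}\sup_x\PP(|S_n-x|\le c)=0\qquad\text{for every }c>0 .
\end{equation}

Let $N_n^+=\#\{1\le k\le n:S_k\ge0\}$ and $N_n^-=n-N_n^+$, and put
\[
\Phi_n=\bigl(Q^*_{-N_n^-+1},\dots,Q^*_{N_n^+}\bigr),\qquad R_n=S_n-L_n,\qquad
R_n^*=S^*_{N_n^+}=\sum_{k=1}^nX_k\ind\{S_k\ge0\}.
\]
The first two lemmas are known for the walk itself \cite{Fe,Be93,BD}. We need
them for the whole environment and with our treatment of ties, so we include the
short proofs.

\begin{lemma}\label{l:feller}
The vector $\Phi_n$ has the same law as $(Q_1,\dots,Q_n)$. Also $S_i^*\ge0$ for
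$i\ge0$ and $S_i^*>0$ for $i<0$. Consequently, if $(Q_1,\dots,Q_n)$ is replaced
by $\Phi_n$, then $\tau_n$ becomes $N_n^-$, the differences $S_{\tau_n+i}-L_n$
become $S_i^*$ for $-N_n^-\le i\le N_n^+$, and $R_n$ becomes $R_n^*$.
\end{lemma}

\begin{proof}
We use induction on $n$. The vector $(\Phi_{n-1},Q_n)$ has i.i.d.\ coordinates.
It equals $\Phi_n$ if $S_n\ge0$. If $S_n<0$, we get $\Phi_n$ by moving its last
coordinate to the front. Since $S_n$ is a symmetric function of the coordinates,
this operation preserves the law.

For the signs, note that $S_n=S^*_{N_n^+}-S^*_{-N_n^-}$. If $S_n\ge0$, the value
added at step $n$ is $S^*_{N_n^+}=S_n+S^*_{-N_n^-}\ge0$. If $S_n<0$, it is
$S^*_{-N_n^-}=S^*_{N_n^+}-S_n>0$.
\end{proof}

Since $N_n^\pm\to\infty$ a.s., the lemma gives
\begin{equation}\label{e:tau}
\tau_n\to\infty\ \text{ and }\ n-\tau_n\to\infty\ \text{ in probability},
\qquad \EE\tau_n=\sum_{k=1}^n\PP(S_k<0).
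\end{equation}

\begin{remark}\label{r:perm}
Let $\pi$ permute $Q_1,\dots,Q_k$ and leave the rest of $\env$ in place. Then
$S_n$ is unchanged for $n\ge k$. Hence
$R_n^*\circ\pi-R_n^*=\delta_\pi$ for all $n\ge k$, where $\delta_\pi$ is a
finite random variable that does not depend on $n$.
\end{remark}

\begin{lemma}\label{l:law}
The sequences $(Q_j^+)$ and $(Q_j^-)$ are independent. For $k\ge1$ and
measurable $h\ge0$,
\begin{align}
\EE h(Q_1^+,\dots,Q_k^+)&=\EE[h(Q_1,\dots,Q_k)\,v(S_k);\,L_k\ge0],
\label{e:plus}\\
\EE h(Q_1^-,\dots,Q_k^-)&=\EE[h(Q_1,\dots,Q_k)\,u_-(-S_k);\,M_k<0].
\label{e:minus}
\end{align}
These laws are the limits in total variation, as $n\to\infty$, of the laws of
$(Q_1,\dots,Q_k)$ given $L_n\ge0$ and given $M_n<0$ respectively.
\end{lemma}

\begin{proof}
Given $L_n\ge0$, the law of $(Q_1,\dots,Q_k)$ has density
\[
p_n=\ind\{L_k\ge0\}\,\frac{\PP(L_{n-k}\ge-x)|_{x=S_k}}{\PP(L_n\ge0)}
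\]
with respect to its unconditional law. By \eqref{e:split1} and the monotonicity
of $\PP(L_j\ge0)$ in $j$, we have $\liminf p_n\ge p:=\ind\{L_k\ge0\}v(S_k)$. By
\eqref{e:harm}, $\EE p=1$. Hence $\EE|p_n-p|=2\EE(p-p_n)^+\to0$. The same
argument with \eqref{e:split2} shows that the densities given $M_n<0$ converge
in $L^1$ to $\ind\{M_k<0\}u_-(-S_k)$.

Given $\tau_n=j$, the vectors $(Q_j,\dots,Q_1)$ and $(Q_{j+1},\dots,Q_n)$ are
independent. They are distributed as $(Q_1,\dots,Q_j)$ given $M_j<0$ and as
$(Q_1,\dots,Q_{n-j})$ given $L_{n-j}\ge0$. By \eqref{e:tau}, the joint law of
$(Q_{\tau_n},\dots,Q_{\tau_n-k+1})$ and $(Q_{\tau_n+1},\dots,Q_{\tau_n+k})$
therefore converges in total variation to the product of the two limits just
found. By Lemma \ref{l:feller} it also converges to the joint law of
$(Q_1^-,\dots,Q_k^-)$ and $(Q_1^+,\dots,Q_k^+)$.
\end{proof}

Let $\kappa$ and $\lambda$ be measurable functions of a pair $Q$, with values in
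$[0,1]$ and $\mathbf R$ respectively. Inside expectations we abbreviate
$\kappa(Q_1)$ and $\lambda(Q_1)$ to $\kappa$ and $\lambda$. Set
\[
I_i=\kappa(Q^*_{i+1})\ind\{S_i^*\le\lambda(Q^*_{i+1})\},\qquad
\Xi=\sum_{i\in\ZZ}I_i,\qquad J=\EE[\kappa\,u(\lambda)\,v(\lambda+X)].
\]

\begin{lemma}\label{l:occ}
We have $\EE\Xi=J$ and $\EE\Xi^2\le2J(1+2J)$.
\end{lemma}

\begin{proof}
Let $\Xi^+=\sum_{i\ge0}I_i$ and $\Xi^-=\sum_{j\ge1}I_{-j}$. Here $I_i$, $i\ge0$,
is a function of $Q_1^+,\dots,Q^+_{i+1}$, and $I_{-j}$ is a function of
$Q_1^-,\dots,Q_j^-$. Put
\[
\psi(y)=\EE[\kappa\,v(y+X);\,y\le\lambda],\qquad
\chi(z)=\EE[\kappa\,u_-(z-X);\,z\le\lambda+X].
\]
Apply \eqref{e:plus} with $k=i+1$ and \eqref{e:minus} with $k=j$. The
restriction on the sign of $S_k$ may be dropped, because the factor $v(S_k)$ or
$u_-(-S_k)$ already enforces it. Summing over $i$ and $j$, we get
\begin{align*}
\EE\Xi^+&=\int\psi(y)\,u(dy)
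=\EE\Bigl[\kappa\iint\ind\{y\le\lambda,\ z\le y+X\}\,u(dy)\,v(dz)\Bigr],\\
\EE\Xi^-&=\int\chi(z)\,v(dz)
=\EE\Bigl[\kappa\iint\ind\{z\le\lambda+X,\ z>y+X\}\,u(dy)\,v(dz)\Bigr].
\end{align*}
The two regions of integration are disjoint, and their union is
$\{y\le\lambda,\ z\le\lambda+X\}$. Hence $\EE\Xi=J$.

By monotonicity of $u$ and $v$, for every $s\ge0$,
\begin{equation}\label{e:shift}
\int\psi(s+y)\,u(dy)\le J,\qquad \int\chi(s+z)\,v(dz)\le J .
\end{equation}
Let $k\ge1$. Condition on $Q_1^+,\dots,Q_k^+$ and write $x=S_k^*\ge0$. By
\eqref{e:plus}, \eqref{e:green1} and \eqref{e:shift}, the conditional mean of
$\sum_{i\ge k}I_i$ is
\[
\frac1{v(x)}\sum_{n\ge0}\EE[\psi(x+S_n);L_n\ge-x]
=\frac1{v(x)}\int_{[0,x]}v(dz)\int\psi(x-z+y)\,u(dy)\le J .
\]
Now condition on $Q_1^-,\dots,Q_k^-$ and write $x=S^*_{-k}>0$. By
\eqref{e:minus}, \eqref{e:green2} and \eqref{e:shift}, the conditional mean of
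$\sum_{j>k}I_{-j}$ is
\[
\frac1{u_-(x)}\sum_{n\ge0}\EE[\chi(x-S_n);M_n<x]
=\frac1{u_-(x)}\int_{[0,x)}u(dy)\int\chi(x-y+z)\,v(dz)\le J .
\]
Expanding the squares and using $I_i^2\le I_i$, we obtain
$\EE(\Xi^\pm)^2\le(1+2J)\EE\Xi^\pm$. It remains to use
$\Xi^2\le2(\Xi^+)^2+2(\Xi^-)^2$.
\end{proof}

\begin{lemma}\label{l:test}
There is a finite constant $C$, depending only on the law of $X$, such that
\begin{equation}\label{e:bound}
\EE\sum_{i\in\ZZ}\kappa(Q^*_{i+1})
\min\bigl(1,e^{\lambda(Q^*_{i+1})-S_i^*}\bigr)
\le C\Bigl(J+\EE\bigl[\kappa\,(1+u(-X)+v(X))\bigr]\Bigr).
\end{equation}
In particular,
\begin{equation}\label{e:sum0}
\EE\sum_{i\in\ZZ}e^{-S_i^*}<\infty .
\end{equation}
If Hypothesis B holds, then $\Sigma_1<\infty$ a.s. Otherwise $\Sigma_1=\infty$
a.s.
\end{lemma}

\begin{proof}
We have $\min(1,e^{\lambda-s})=\int_0^\infty e^{-t}\ind\{s\le\lambda+t\}\,dt$.
By Lemma \ref{l:occ} and \eqref{e:sub}, the left side of \eqref{e:bound} is
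\[
\int_0^\infty e^{-t}\,\EE[\kappa\,u(\lambda+t)v(\lambda+X+t)]\,dt
\le\EE\bigl[\kappa(1+u(\lambda))(1+v(\lambda+X))\bigr]
\int_0^\infty e^{-t}u(t)v(t)\,dt .
\]
The last integral is finite. Considering the signs of $\lambda+X$ and of
$\lambda$ in turn, we see that
\[
u(\lambda)\le u(\lambda)v(\lambda+X)+u(-X),\qquad
v(\lambda+X)\le u(\lambda)v(\lambda+X)+v(X).
\]
This proves \eqref{e:bound}. By \eqref{e:harm}, $u(-X)$ and $v(X)$ are
integrable. So $\kappa=1$, $\lambda=0$ gives \eqref{e:sum0}. Under Hypothesis B,
the choice $\kappa=1$, $\lambda=\ln\mu_1$ gives
$\sum_i\min(1,\mu^*_{i+1}e^{-S_i^*})<\infty$ a.s., and hence $\Sigma_1<\infty$
a.s.

Suppose that Hypothesis B fails. Take $\lambda=\ln\mu_1$ and
$\kappa=\ind\{|\lambda|+|X|\le r\}$, and denote the corresponding quantities by
$\Xi_r$ and $J_r$. Then $J_r<\infty$, and $J_r\to\infty$ as $r\to\infty$. By
Lemma \ref{l:occ} and the Paley--Zygmund inequality,
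\[
\PP(\Xi_r\ge J_r/2)\ge\frac{J_r}{8(1+2J_r)}\to\frac1{16}.
\]
At least $\Xi_r$ terms of $\Sigma_1$ are greater than or equal to $1$. Therefore
$\PP(\Sigma_1=\infty)\ge1/16$.

Each $Q_n$ contributes one term to $\Sigma_1$. This term is
$\mu_ne^{-R^*_{n-1}}$ if $S_n\ge0$, and $\mu_ne^{S_n-R_n^*}$ if $S_n<0$. By
Remark \ref{r:perm}, a finite permutation $\pi$ of $\env$ multiplies all but
finitely many terms by the same factor $e^{-\delta_\pi}$. So the event
$\{\Sigma_1=\infty\}$ is invariant under finite permutations. By the
Hewitt--Savage law its probability is $1$.
\end{proof}

For $0\le k<l$ put
\[
V_{k,l}=\frac{e^{-S_l}\sum_{i=k}^{l-1}Z_{i,l}}
{\sum_{i=k}^{l-1}\mu_{i+1}e^{-S_i}},
\]
so that $V_n=V_{0,n}$. Define $V^*_{k,l}$ for all integers $k<l$ by the same
formula with stars. The ratio does not change if a constant is added to the
walk. Hence the law of $V_{k,l}$ under $\PP_\env$ depends only on
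$(Q_{k+1},\dots,Q_l)$. Variables $V_{k,l}$ with disjoint intervals $[k,l)$ are
independent under $\PP_\env$. For an integer $K\ge1$ let
$V_n^{(K)}=V_{\tau_n-K,\tau_n+K}$ if $K\le\tau_n\le n-K$, and $V_n^{(K)}=0$
otherwise.

\begin{lemma}\label{l:local}
Under Hypothesis B, $\Sigma_2<\infty$ a.s., and $V^*_{k,l}\to\gamma$ a.s.\ as
$k\to-\infty$ and $l\to\infty$ jointly. Moreover, $V_n\toD\gamma$, and for every
$\varepsilon>0$
\begin{equation}\label{e:local}
\lim_{K\to\infty}\limsup_{n\to\infty}
\PP\bigl(|V_n-V_n^{(K)}|>\varepsilon\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix an environment with $\Sigma_1<\infty$ and put $w_i=\mu^*_{i+1}e^{-S_i^*}$.
For $l\ge0$ let $\xi_i(l)=e^{-S_l^*}Z^*_{i,l}$ if $l>i$, and $\xi_i(l)=w_i$ if
$l\le i$. The sequences $\xi_i(\cdot)$, $i\in\ZZ$, are independent nonnegative
martingales with means $w_i$ and limits $\zeta_i^*e^{-S_i^*}$. Fatou's lemma
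gives $\EE_\env\Sigma_2\le\Sigma_1<\infty$. By the maximal inequality,
\[
\PP_\env\Bigl(\sup_{l\ge0}\sum_{|i|>K}\xi_i(l)>\varepsilon\Bigr)
\le\frac1\varepsilon\sum_{|i|>K}w_i .
\]
The supremum decreases in $K$, so it tends to $0$ a.s. It follows that the
numerator $\sum_{i=k}^{l-1}\xi_i(l)$ of $V^*_{k,l}$ tends to $\Sigma_2$ a.s. The
denominator tends to $\Sigma_1$.

By Lemma \ref{l:feller}, the pair $(V_n,V_n^{(K)})$ has the same law as
\[
\Bigl(V^*_{-N_n^-,N_n^+},\ V^*_{-K,K}\ind\{N_n^-\ge K,\ N_n^+\ge K\}\Bigr).
\]
This pair tends a.s.\ to $(\gamma,V^*_{-K,K})$ as $n\to\infty$, and
$V^*_{-K,K}\to\gamma$ a.s.\ as $K\to\infty$. The last two assertions follow.
\end{proof}

The next two lemmas concern the environment alone. Fix $K\ge1$ and put
\[
\omega^*=(Q^*_{-K+1},\dots,Q^*_K),\qquad
\omega_n=(Q_{\tau_n-K+1},\dots,Q_{\tau_n+K})\quad\text{if }K\le\tau_n\le n-K .
\]
For the other values of $\tau_n$ we agree that $h(\omega_n)=0$ for every
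function $h$. Thus $h(\omega_n)$ is always a function of $Q_1,\dots,Q_n$.

\begin{lemma}\label{l:mix}
For every bounded measurable function $h$,
\[
\lim_{n\to\infty}\ \sup_{0\le x\le\infty}
\bigl|\EE[h(\omega_n);R_n<x]-\EE h(\omega^*)\,\PP(R_n<x)\bigr|=0 .
\]
\end{lemma}

\begin{proof}
On the event $\{n-\tau_n\ge r\}$ we have $R_n=R_{n-r}+(S_n-S_{n-r})$. The two
summands are independent random variables, so
\[
\sup_x\PP(|R_n-x|\le c)\le\PP(n-\tau_n<r)+\sup_x\PP(|S_r-x|\le c).
\]
Let $n\to\infty$ and then $r\to\infty$. By \eqref{e:tau}, \eqref{e:conc} and
Lemma \ref{l:feller},
\begin{equation}\label{e:concR}
\lim_{n\to\infty}\sup_x\PP(|R_n^*-x|\le c)=0\qquad\text{for every }c>0 .
\end{equation}

Take any sequence $x_n\in[0,\infty]$ and put
$\xi_n=\ind\{R_n^*<x_n\}-\PP(R_n^*<x_n)$. By Lemma \ref{l:feller}, and since
$N_n^\pm\to\infty$ a.s., it suffices to prove that $\EE[h(\omega^*)\xi_n]\to0$.
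We use a compactness argument familiar from the theory of mixing limit theorems
(cf.\ \cite{AE}). Let $\pi$ be a finite permutation of $\env$. By Remark
\ref{r:perm}, for all large $n$ and all $c>0$,
\[
\EE(\xi_n\circ\pi-\xi_n)^2\le\PP(|\delta_\pi|>c)+\PP(|R_n^*-x_n|\le c).
\]
By \eqref{e:concR}, $\xi_n\circ\pi-\xi_n\to0$ in $L^2$. Composition with $\pi$
is an isometry of $L^2(\sigma(\env))$. So every weak limit point of the bounded
sequence $(\xi_n)$ in this space is a.s.\ invariant under all finite
permutations. By the Hewitt--Savage law it is constant, and its mean is $0$.
Hence $\xi_n\to0$ weakly. Since $h(\omega^*)$ is a fixed element of
$L^2(\sigma(\env))$, the claim follows.
\end{proof}

Let $n_1\le\dots\le n_m$, and let $\mathcal P$ be a partition of $\{1,\dots,m\}$
into $d$ blocks of consecutive integers, with first elements $1=j_1<\dots<j_d$.
Denote by $\Lambda_{\mathcal P}$ the event that $\tau_{n_i}=\tau_{n_j}$ exactly
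when $i$ and $j$ lie in the same block. Since $\tau_n$ is nondecreasing, exactly
one of the events $\Lambda_{\mathcal P}$ occurs.

\begin{lemma}\label{l:multi}
Let $h_1,\dots,h_d$ be measurable functions with $|h_s|\le1$. Then, as
$n_1\to\infty$, uniformly in $n_2,\dots,n_m$,
\[
\EE\Bigl[\prod_{s=1}^dh_s(\omega_{n_{j_s}});\Lambda_{\mathcal P}\Bigr]
=\PP(\Lambda_{\mathcal P})\prod_{s=1}^d\EE h_s(\omega^*)+o(1).
\]
\end{lemma}

\begin{proof}
We use induction on $d$. Write $n=n_1$, let $\{1,\dots,r\}$ be the first block,
and put $H=\prod_{s=2}^dh_s(\omega_{n_{j_s}})$, with $H=1$ if $d=1$. We first
show that
\begin{equation}\label{e:peel}
\EE[h_1(\omega_n)H;\Lambda_{\mathcal P}]
=\EE h_1(\omega^*)\,\EE[H;\Lambda_{\mathcal P}]+o(1).
\end{equation}
Let $\mathcal G=\sigma(Q_{n+1},Q_{n+2},\dots)$. Let $\theta_j$ be the first
point of minimum of the walk on $[n,n_j]$, and put $y_j=S_n-S_{\theta_j}$ and
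$y_{m+1}=\infty$. These variables are $\mathcal G$-measurable, and
$0=y_1\le\dots\le y_{m+1}$. If $R_n\ge y_j$, then $\tau_{n_j}=\tau_n$. If
$R_n<y_j$, then $\tau_{n_j}=\theta_j>n$. Thus $\Lambda_{\mathcal P}$ is the
intersection of $\{y_r\le R_n<y_{r+1}\}$ with an event determined by
$\theta_{r+1},\dots,\theta_m$.

By \eqref{e:tau}, the event $\{\tau_{n+K}\le n\}$ has probability tending to
$1$. On its intersection with $\{y_r\le R_n<y_{r+1}\}$ we have $\theta_j>n+K$
for all $j>r$, so that $\omega_{n_j}$ is read off from $Q_{n+1},Q_{n+2},\dots$.
Hence there is a $\mathcal G$-measurable $H'$ with $|H'|\le1$ such that
\[
H\ind_{\Lambda_{\mathcal P}}=H'\,\bigl(\ind\{R_n<y_{r+1}\}-\ind\{R_n<y_r\}\bigr)
\qquad\text{on }\{\tau_{n+K}\le n\}.
\]
The pair $(h_1(\omega_n),R_n)$ is independent of $\mathcal G$. Conditioning on
$\mathcal G$ and applying Lemma \ref{l:mix} with $x=y_r$ and $x=y_{r+1}$, we
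obtain \eqref{e:peel}. The bound on the error does not depend on
$n_2,\dots,n_m$. This settles the case $d=1$.

Let $d\ge2$ and $c=\prod_{s=2}^d\EE h_s(\omega^*)$. It remains to show that
$\EE[H-c;\Lambda_{\mathcal P}]\to0$ uniformly. Consider the stopping time
$\sigma=\min\{k>n:S_k<L_n\}$. The environment
$(Q_{\sigma+1},Q_{\sigma+2},\dots)$ is a copy of $\env$ independent of $\sigma$.
We mark its characteristics with a tilde. The event $\Lambda_{\mathcal P}$ is
contained in $\{n_r<\sigma\le n_{r+1}\}$. On the latter event, for $j>r$,
\[
\tau_{n_j}=\sigma+\widetilde\tau_{n_j-\sigma},\qquad\text{and}\qquad
\omega_{n_j}=\widetilde\omega_{n_j-\sigma}\ \text{ unless }\
\widetilde\tau_{n_j-\sigma}<K .
\]
So on this event $\Lambda_{\mathcal P}$ coincides with the analogous event for
the shifted environment, the times $n_j-\sigma$, $j>r$, and the remaining $d-1$
blocks. By the induction hypothesis and \eqref{e:tau}, there is a function
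$\epsilon(a)$, not depending on the $n_j$ and tending to $0$ as $a\to\infty$,
such that
\[
\bigl|\EE[H-c;\Lambda_{\mathcal P},\ \sigma=k]\bigr|
\le\epsilon(a)\,\PP(\sigma=k),\qquad n_r<k\le n_{r+1}-a .
\]
If $n_{r+1}-a<\sigma\le n_{r+1}$, then $n_{r+1}-\tau_{n_{r+1}}<a$. Therefore
\[
\bigl|\EE[H-c;\Lambda_{\mathcal P}]\bigr|
\le\epsilon(a)+2\sup_{l\ge n}\PP(l-\tau_l<a).
\]
Let $n\to\infty$, using \eqref{e:tau}, and then let $a\to\infty$.
\end{proof}

The remaining statements are needed only for Theorems \ref{t:sharp} and
\ref{t:ks}.

\begin{lemma}\label{l:nondeg}
Suppose that Hypothesis B holds. If $\gamma$ is a.s.\ constant, then $\gamma=0$
a.s.
\end{lemma}

\begin{proof}
For almost every environment, $\Sigma_2=\gamma\Sigma_1$ is $\PP_\env$-a.s.\
constant. Its terms are independent under $\PP_\env$, so $\zeta^*_{-1}$ is
$\PP_\env$-a.s.\ constant too. Since $X_0^*=-S^*_{-1}<0$, the law $F_0^*$ has an
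atom at $0$. Hence $\PP_\env(Z^*_{-1,0}=0)>0$, and so $\zeta^*_{-1}=0$
$\PP_\env$-a.s.

Consider one particle of generation $i$. Let $q_i$ be the $\PP_\env$-probability
that the number of its descendants in generation $l$ is $o(e^{S_l^*})$ as
$l\to\infty$. If $f_i^*$ and $g_i^*$ are the generating functions of $F_i^*$ and
$G_i^*$, then
\[
q_i=f^*_{i+1}(q_{i+1}),\qquad \PP_\env(\zeta_i^*=0)=g^*_{i+1}(q_i).
\]
On $[0,1]$, the generating function of a law with positive mean equals $1$ only
at the point $1$. Hence $q_{-1}=1$, then $q_i=1$ for all $i\in\ZZ$, and finally
$\Sigma_2=0$ a.s.
\end{proof}

The following lemma uses the truncation method known from proofs of the
Kesten--Stigum theorem (see \cite{AH}). For $c>0$ put
\[
d_j(c)=\sum_{r\ge1}\widehat F_j(r)\min\bigl(1,re^{-S_j}/c\bigr).
\]
For a finite set $I$ of generations put
\[
B=\sum_{i\in I}\mu_{i+1}e^{-S_i},\qquad
U_l=\sum_{i\in I,\ i<l}\bigl(e^{-S_l}Z_{i,l}-e^{-S_i}\eta_i\bigr).
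\]

\begin{lemma}\label{l:trunc}
Fix the environment. For $k<l$ and $c>0$,
\[
\EE_\env|U_l-U_k|\le\sqrt{BcD}+2BD,\qquad\text{where }D=\sum_{j=k+1}^ld_j(c).
\]
The same holds for the starred process.
\end{lemma}

\begin{proof}
We have $U_j-U_{j-1}=e^{-S_j}\sum(\xi-e^{X_j})$. The sum runs over the particles
of generation $j-1$ that immigrated at a time in $I$ or descend from such
immigrants, and $\xi$ is the number of children of the particle. The expected
number of these particles is at most $Be^{S_{j-1}}$. Write
$\xi=\xi\ind\{\xi\le ce^{S_j}\}+\xi\ind\{\xi>ce^{S_j}\}$ and center each part.
This splits $U_j-U_{j-1}$ into two martingale differences $\Delta_j'$ and
$\Delta_j''$, for which
\[
\EE_\env(\Delta_j')^2\le Be^{-S_j}\sum_{r\le ce^{S_j}}r\widehat F_j(r)
\le Bc\,d_j(c),\qquad
\EE_\env|\Delta_j''|\le2B\sum_{r>ce^{S_j}}\widehat F_j(r)\le2B\,d_j(c).
\]
Sum over $j$, using the orthogonality of the $\Delta_j'$.
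\end{proof}

\begin{lemma}\label{l:D}
Put $D^*(c)=\sum_{j\in\ZZ}d_j^*(c)$. Under Hypothesis D, almost surely
$D^*(1)<\infty$ and $D^*(c)\to0$ as $c\to\infty$. Hypothesis D holds whenever
$F_1$ is a.s.\ a Poisson law or a geometric law on $\{0,1,\dots\}$.
\end{lemma}

\begin{proof}
Apply \eqref{e:bound} with $\kappa=\widehat F_1(r)$ and $\lambda=\ln r-X$, and
sum over $r\ge1$. Since $\sum_r\widehat F_1(r)=1$, this gives
$\EE D^*(1)<\infty$. Dominated convergence then gives $D^*(c)\to0$.

By Lemma \ref{l:occ} with the same $\kappa$ and $\lambda$, the expectation in
Hypothesis D equals
\[
\EE\sum_{j\in\ZZ}\ \sum_{r\ge e^{S_j^*}}\widehat F_j^*(r)
\le\EE\sum_{j\in\ZZ}e^{-S_j^*}\sum_{r\ge1}r\widehat F_j^*(r).
\]
For Poisson and geometric laws the last inner sum is at most $1+2e^{X_j^*}$. The
right side is then at most $3\EE\sum_je^{-S_j^*}$, which is finite by
\eqref{e:sum0}.
\end{proof}

\section{Proof of the main results}

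\noindent\emph{First part: Theorem \ref{t:main}.}
The convergence $V_n\toD\gamma$ is contained in Lemma \ref{l:local}. We prove
\eqref{e:main} first for $\varphi(x_1,\dots,x_m)=\prod_j\varphi_j(x_j)$, where
the $\varphi_j$ are Lipschitz functions with $|\varphi_j|\le1$.

Fix $K$. By \eqref{e:tau}, the event
\[
\Gamma=\{K\le\tau_{n_j}\le n_j-2K\ \text{ for all }j\}
\]
has probability tending to $1$ as $n_1\to\infty$, uniformly in the other times.
If $\tau_{n_i}<\tau_{n_j}$, then $\tau_{n_j}>n_i$, and on $\Gamma$ we have
$n_i\ge\tau_{n_i}+2K$. So on $\Gamma$ any two of the intervals
$[\tau_{n_j}-K,\tau_{n_j}+K)$ are equal or disjoint.

Let $\mathcal P$ have blocks $P_1,\dots,P_d$. Let $h_s(\omega)$ be the mean of
$\prod_{j\in P_s}\varphi_j(V_{0,2K})$ in the fixed environment
$(Q_1,\dots,Q_{2K})=\omega$. By the independence noted before Lemma
\ref{l:local},
\[
\EE_\env\prod_{j=1}^m\varphi_j\bigl(V_{n_j}^{(K)}\bigr)
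=\prod_{s=1}^dh_s(\omega_{n_{j_s}})
\qquad\text{on }\Gamma\cap\Lambda_{\mathcal P}.
\]
Lemma \ref{l:multi} now gives, uniformly as $n_1\to\infty$,
\begin{equation}\label{e:K}
\EE\prod_{j=1}^m\varphi_j\bigl(V_{n_j}^{(K)}\bigr)
=\sum_{\mathcal P}\PP(\Lambda_{\mathcal P})\prod_{s=1}^d
\EE\prod_{j\in P_s}\varphi_j(V^*_{-K,K})+o(1).
\end{equation}
On the other hand, by the definition of the $\gamma_k$,
\begin{equation}\label{e:gamma}
\EE\prod_{j=1}^m\varphi_j(\gamma_{\tau_{n_j}})
=\sum_{\mathcal P}\PP(\Lambda_{\mathcal P})\prod_{s=1}^d
\EE\prod_{j\in P_s}\varphi_j(\gamma).
\end{equation}
Replacing each $V_{n_j}^{(K)}$ by $V_{n_j}$ changes the left side of \eqref{e:K}
by at most a constant times $\sup_{l\ge n_1}\EE\min(1,|V_l-V_l^{(K)}|)$. By
\eqref{e:local}, this tends to $0$ as $n_1\to\infty$ and then $K\to\infty$.
Since $V^*_{-K,K}\to\gamma$ a.s., the sums in \eqref{e:K} and \eqref{e:gamma}
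differ by an amount that tends to $0$ as $K\to\infty$, uniformly in the $n_j$.
This proves \eqref{e:main} for products.

For general $\varphi$, take any sequence of tuples $(n_1,\dots,n_m)$ with
$n_1\to\infty$. Both random vectors in \eqref{e:main} form tight sequences,
since their coordinates are nonnegative with means at most $1$. Along a
subsequence on which both converge in distribution, the two limit laws give the
same integral to all the products above, and hence coincide. This proves
\eqref{e:main}. \qed

\medskip
\noindent\emph{Second part: Theorem \ref{t:flt}.}
Fix $0<t_1<\dots<t_m$ and put $n_j=\lfloor nt_j\rfloor$. By Theorem
\ref{t:main}, the relation $Y_n\Rightarrow Y$ will follow once we identify the
limits of the probabilities $\PP(\Lambda_{\mathcal P})$. Note that
\begin{equation}\label{e:same}
\{\tau_{n_j}=\tau_{n_{j+1}}\}=\{\tau_{n_{j+1}}/n\le t_j\}.
\end{equation}
By \eqref{e:conc}, $\PP(S_k=0)\to0$. So \eqref{e:tau} shows that Hypothesis C is
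equivalent to
\begin{equation}\label{e:mean}
\EE\tau_n/n\to1-\rho .
\end{equation}
If $\rho=1$, then $\tau_n/n\to0$ in probability, and all the $\tau_{n_j}$
coincide with probability tending to $1$. If $\rho=0$, then $\tau_n/n\to1$ in
probability, and they are all distinct with probability tending to $1$. In both
cases $Y_n\Rightarrow Y$.

Let $0<\rho<1$, and let $0=T_0<T_1<\dots$ be the strict descending ladder epochs
of the walk. Under Hypothesis C, $\PP(T_1>n)=\PP(L_n\ge0)$ varies regularly with
index $-(1-\rho)$; see \cite[Lemma 2.1]{AGKV}. By Skorokhod's theorem
\cite[Chapter 16]{Ka}, there are constants $c_n$ such that the process
$x\mapsto T_{\lfloor c_nx\rfloor}/n$ converges in distribution in $D[0,\infty)$
to a stable subordinator $\mathcal T$ of index $1-\rho$. The largest value of
this process that does not exceed $t$ is $\tau_{\lfloor nt\rfloor}/n$.

A fixed $t>0$ a.s.\ does not belong to the closed range $\mathcal R$ of
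$\mathcal T$, so that $\mathcal T(x-)<t<\mathcal T(x)$ for some $x$. At such a
path, the supremum of the values not exceeding $t$ is a continuous functional on
the nondecreasing elements of $D[0,\infty)$. Hence
\[
(\tau_{n_1}/n,\dots,\tau_{n_m}/n)\toD(\ell(t_1),\dots,\ell(t_m)),\qquad
\ell(t)=\max(\mathcal R\cap[0,t]).
\]
Almost surely $\ell(t_{j+1})\ne t_j$. Also, $\ell(t_{j+1})<t_j$ means that $t_j$
and $t_{j+1}$ lie in the same component of $[0,\infty)\setminus\mathcal R$. By
\eqref{e:same}, $\PP(\Lambda_{\mathcal P})$ converges to the probability that
these components divide $t_1,\dots,t_m$ according to $\mathcal P$. Thus
$Y_n\Rightarrow Y$.

We turn to convergence in $L^p[0,t_0]$ for $\rho>0$. The family $(V_n^p)$ is
uniformly integrable. For $p<1$ this holds because $\EE V_n\le1$. For $p=1$ and
$\EE\gamma=1$ it holds because $V_n\ge0$, $V_n\toD\gamma$ and
$\EE V_n\to\EE\gamma$. Put $t^{(k)}=\lceil kt\rceil/k$. For fixed $k$, the step
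function $t\mapsto Y_n(t^{(k)})$ converges in distribution in $L^p[0,t_0]$ to
$t\mapsto Y(t^{(k)})$, since $Y_n\Rightarrow Y$. For each $t>0$, the quantity
$\EE|Y_n(t)-Y_n(t^{(k)})|^p$ is at most $2$, and by uniform integrability it
converges to
\[
\EE|Y(t)-Y(t^{(k)})|^p
\le2\,\PP\bigl(\mathcal R\cap[t,t^{(k)}]\ne\varnothing\bigr).
\]
The right side tends to $0$ as $k\to\infty$, because $\mathcal R$ is closed and
a.s.\ does not contain $t$. By dominated convergence,
\[
\lim_{k\to\infty}\lim_{n\to\infty}\EE\int_0^{t_0}|Y_n(t)-Y_n(t^{(k)})|^p\,dt
=\lim_{k\to\infty}\EE\int_0^{t_0}|Y(t)-Y(t^{(k)})|^p\,dt=0 .
\]
The standard approximation theorem for weak convergence \cite[Theorem 3.2]{Bi}
completes the proof. \qed

\begin{remark}
If $0<\rho<1$, every point of $\mathcal R$ is a limit of distinct component
intervals of the complement. So $Y$ has no version in $D[0,\infty)$ unless
$\gamma$ is constant, and Theorem \ref{t:flt} cannot be strengthened to
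convergence in the Skorokhod topology.
\end{remark}

\noindent\emph{Third part: Theorem \ref{t:ks}.}
Suppose that Hypothesis B holds. Apply Lemma \ref{l:trunc} to the starred
process with $I=\{i\}$ and $c=1$. Since $D^*(1)<\infty$ a.s.\ by Lemma
\ref{l:D}, the sequence $e^{-S_l^*}Z^*_{i,l}$, $l>i$, is a Cauchy sequence in
$L^1(\PP_\env)$. Hence $\EE_\env\zeta_i^*=\mu^*_{i+1}$ for all $i$, and
$\EE_\env\gamma=1$ a.s. By Lemma \ref{l:nondeg}, $\gamma$ is not constant. This
proves (i).

Suppose that Hypothesis B fails. By Lemma \ref{l:test},
\[
b_n^*:=\sum_{i=-N_n^-}^{N_n^+-1}\mu^*_{i+1}e^{-S_i^*}\to\infty\qquad\text{a.s.}
\]
Write $A_n=b_n^{-1}\sum_{i=0}^{n-1}\eta_ie^{-S_i}$. Lemma \ref{l:trunc} with
$I=\{0,\dots,n-1\}$, $k=0$, $l=n$ and $c=B=b_n$ gives
\[
\EE_\env|V_n-A_n|\le\sqrt{D_n}+2D_n,\qquad D_n=\sum_{j=1}^nd_j(b_n).
\]
When the environment is replaced by $\Phi_n$, the ratios $e^{-S_j}/b_n$ become
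$\exp(-S^*_{j-N_n^-})/b_n^*$. So $D_n$ has the law of a variable bounded by
$D^*(b_n^*)$, and $D_n\to0$ in probability by Lemma \ref{l:D}. Since
$\EE_\env|V_n-A_n|\le2$, relation \eqref{e:lln} follows.

Next put
\[
p_{i,n}=\frac{\mu_{i+1}e^{-S_i}}{b_n},\qquad
\beta_n(x)=\EE\sum_{i=0}^{n-1}p_{i,n}\ind\{\mu_{i+1}\le x\}.
\]
Then $\sum_ip_{i,n}=1$ and $A_n=\sum_ip_{i,n}\,\eta_i/\mu_{i+1}$. By Lemma
\ref{l:feller} and \eqref{e:sum0}, for every $x>0$,
\begin{equation}\label{e:beta}
\beta_n(x)\le\EE\min\Bigl(1,\frac{x}{b_n^*}\sum_{i\in\ZZ}e^{-S_i^*}\Bigr)\to0 .
\end{equation}
The quantity $\EE_\env|\eta_i/\mu_{i+1}-1|$ is always at most $2$, and it is at
most $\mu_{i+1}^{-1/2}$ if $G_{i+1}$ is a Poisson law. So for Poisson
immigration $\EE|A_n-1|\le2\beta_n(x)+x^{-1/2}$. Letting $n\to\infty$ and then
$x\to\infty$ completes the proof of (ii). \qed

\medskip
\noindent\emph{Fourth part: Theorem \ref{t:sharp}.}
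Sufficiency in (i) and (ii) follows from Theorems \ref{t:main} and \ref{t:flt}.

We prove (iii). By Lemma \ref{l:nondeg} there is a bounded continuous function
$\varphi$ with $\operatorname{Var}\varphi(\gamma)>0$. By Theorem \ref{t:main}
and \eqref{e:same}, for $0<t<1$,
\[
\EE[\varphi(Y_n(t))\varphi(Y_n(1))]
=(\EE\varphi(\gamma))^2
+\PP(\tau_n\le nt)\operatorname{Var}\varphi(\gamma)+o(1).
\]
If the two-dimensional distributions converge, then $\PP(\tau_n\le nt)$
converges for every $t\in(0,1)$. Hence so does
$\EE\tau_n/n=\int_0^1\PP(\tau_n>nt)\,dt$. By \eqref{e:mean}, this is Hypothesis
C.

We prove necessity in (i). Suppose that Hypothesis B fails. The numbers
$\beta_n(x)$ depend only on the given law of $(X_1,\mu_1)$, and the proof of
\eqref{e:beta} did not use Hypothesis D. Put $x_0=1$ and $n_0=0$. For
$k=1,2,\dots$ choose first $n_k>n_{k-1}$ and then $x_k>x_{k-1}+1$ so that
\[
\beta_{n_k}(x_{k-1})\le\frac1k,\qquad n_k\,\PP(\mu_1>x_k)\le\frac1k .
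\]
Let $\varepsilon_k=1/(kn_k)$, and let $\Pi_x$ be the Poisson law with mean $x$.
Starting from i.i.d.\ pairs $(X_n,\mu_n)$ with the given law, define
\[
F_n=\Pi_{\exp X_n},\qquad
G_n=\begin{cases}
(1-\varepsilon_k)\delta_0+\varepsilon_k\Pi_{\mu_n/\varepsilon_k}
&\text{if }x_{k-1}<\mu_n\le x_k\text{ with }k\text{ even},\\
\Pi_{\mu_n}&\text{otherwise},
\end{cases}
\]
where $\delta_0$ is the unit mass at $0$. This is an i.i.d.\ environment with
the prescribed means. It satisfies Hypothesis D by Lemma \ref{l:D}, so
$\EE|V_n-A_n|\to0$ by Theorem \ref{t:ks}.

Split the sum $A_{n_k}=\sum_ip_{i,n_k}\eta_i/\mu_{i+1}$ into three parts,
according as $\mu_{i+1}$ lies in $(0,x_{k-1}]$, $(x_{k-1},x_k]$ or
$(x_k,\infty)$. The first part has mean $\beta_{n_k}(x_{k-1})\le1/k$. The third
part is empty with probability at least $1-1/k$. If $k$ is odd, the immigration
laws in the second part are Poisson, and so
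\[
\EE|A_{n_k}-1|\le\frac2k+x_{k-1}^{-1/2}+\frac2k .
\]
If $k$ is even, the second part is nonzero with probability at most
$n_k\varepsilon_k=1/k$, and so
\[
\EE\min(1,A_{n_k})\le\frac3k .
\]
Thus $V_{n_k}$ tends in probability to $1$ along odd $k$ and to $0$ along even
$k$. Hence $V_n$ does not converge in distribution.

Finally we prove necessity in (ii). Suppose that the finite-dimensional
distributions of $Y_n$ converge for each environment with the given law of
$(X_1,\mu_1)$. Since $V_n=Y_n(1)$, Hypothesis B holds by (i). For the
environment $F_n=\Pi_{\exp X_n}$, $G_n=\Pi_{\mu_n}$ we have $\EE\gamma=1$ by
Lemma \ref{l:D} and Theorem \ref{t:ks}. Hypothesis C now follows from (iii).
\qed

\end{document}
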